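# Inspiral resonances of boson stars: Existence for all ground states, exact line shape and threshold laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small body orbiting a boson star can excite the polar modes of the star and produce narrow peaks in the gravitational-wave flux. This has been seen numerically for particular stars and finitely many peaks. Here we prove it, in linearized general relativity, for every ground-state boson star with a nonnegative analytic potential, at any compactness. Each polar multipole $l\ge2$ whose frequency reaches the threshold for scalar emission shows infinitely many peaks, separated by exact zeros of its flux. Every such star has multipoles for which these resonances lie on stable circular orbits. We obtain the line shape in closed form. For a nondegenerate threshold, we also show that the mean flux below threshold equals the total power above it, and that the peak heights tend to four times the scalar power divided by the graviton-scalar conversion probability.

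## I. Introduction

Macedo, Pani, Cardoso and Crispino [1,2] computed the radiation from a point particle in circular motion around a boson star (BS). For a mini BS and a massive BS they found sharp peaks in the polar flux, crowding toward the orbital frequency $\Omega=(\mu-\omega)/m$. Here $\mu$ is the boson mass, $\omega$ is the frequency of the background field and $m$ is the azimuthal number. They proposed that this resonant excitation is generic. For solitonic BSs they dropped the coupling between scalar and metric perturbations, so the resonances were not computed.

Later relativistic calculations found the same structure and added the scalar emission above threshold [3,4]. To our knowledge, all of the evidence is numerical. The obstacle to a proof is that a peak needs two nonzero couplings: the orbit must drive the scalar perturbation, and the scalar perturbation must radiate gravitationally. Both depend on solutions of the coupled Einstein-Klein-Gordon equations that have no closed form.

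In this paper we show that neither coupling can vanish identically. Let $M$ be the stellar mass, $\sigma=m\Omega$, $\sigma_{\rm th}=\mu-\omega$, and

$$\nu=\frac{M\,[2(\omega+\sigma)^2-\mu^2]}{\sqrt{\mu^2-(\omega+\sigma)^2}} .\tag{1}$$

The quantity $\nu$ diverges as $\sigma\uparrow\sigma_{\rm th}$. Our results are the following.

- **Line shape.** On an interval ending at $\sigma_{\rm th}$, the gravitational flux is exactly
$$\dot E_{lm}=F\left|\frac{1-\eta\,e^{2\pi i\nu}}{1-\zeta\,e^{2\pi i\nu}}\right|^2,\qquad F>0,\quad|\eta|=1,\quad|\zeta|<1,\tag{2}$$
where $\eta(\sigma)$ and $\zeta(\sigma)$ have limits at threshold.
- **Resonances.** The flux therefore has infinitely many zeros and peaks. This requires no genericity assumption and no weak-field or decoupling approximation.
- **Threshold laws.** Let $F$ and $F_s$ be the gravitational and scalar powers just above a nondegenerate threshold. Let $\tau$ be the probability that an incident graviton is converted into a scalar there. Below threshold, the mean flux tends to $F+F_s$ and the peak heights tend to $4F_s/\tau$.

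We set up the equations in Sec. II, derive some properties of the background in Sec. III, and locate the threshold orbit in Sec. IV. Section V treats the free oscillations. Its central step is a low-frequency limit in which both couplings can be evaluated for an arbitrary star. In Sec. VI we add the particle.

The algebraic form of Eq. (2) is that of Seaton's quantum defect theory [5], with Fano profiles [6], and averaging over a Rydberg series goes back to Gailitis [7]. For a Newtonian test cloud around a black hole, Tomaselli [8] showed that the accumulating resonances cancel the jump in the ionization power found in Ref. [9]. Our law for the mean flux is the counterpart of his result for a self-gravitating relativistic star, where the damping comes from gravitational waves and not from a horizon. What is new here is the exact reduction of the coupled system to Eq. (2) and, above all, the proof of the strict inequalities in it. If either inequality failed, there would be no resonances.

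We set $G=c=\hbar=1$, use signature $(-,+,+,+)$, and write $L=l(l+1)$ with $l\ge2$.

## II. Field equations for a particle orbiting a boson star

Absorbing a factor $8\pi$ into the scalar field and its potential, we take

$$S=\frac1{8\pi}\int d^4x\sqrt{-g}\left[\frac R2-|\partial\Phi|^2-V(|\Phi|^2)\right]-\mu_p\int ds ,$$

where $\mu_p$ is the particle mass. We assume that $V$ is real analytic, that $V\ge0$, and that $V=\mu^2|\Phi|^2+O(|\Phi|^4)$. This covers the mini, massive ($\lambda\ge0$) and solitonic models of Ref. [1].

### A. Background

A *ground-state BS* is a regular, horizonless, asymptotically flat solution

$$ds^2=-A\,dt^2+\frac{dr^2}B+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad\Phi=\phi(r)e^{-i\omega t},$$

with $\phi>0$, $\phi(\infty)=0$ and $0<\omega<\mu$. We define

$$v=\ln A,\quad N=\sqrt{A/B},\quad U=\frac{dV}{d|\Phi|^2},\quad w=\frac{\omega^2\phi^2}A,\quad\mathcal D=\frac1{Nr^2}\,\partial_r\,NBr^2\,\partial_r .$$

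With $\rho=w+B\phi'^2+V$ and $p=w+B\phi'^2-V$, the field equations are

$$[r(1-B)]'=r^2\rho,\qquad Brv'=1-B+r^2p,\qquad\mathcal D\phi=(U-\omega^2/A)\phi .\tag{3}$$

They imply

$$\mathcal Dv=2(2w-V),\qquad p'=-wv'-B\phi'^2(v'+4/r).\tag{4}$$

The solution is analytic in $r$. Let $k_0=\sqrt{\mu^2-\omega^2}$, and let $\nu_0$ be the value of (1) at $\sigma=0$. At large distance,

$$r\phi=\phi_\infty r^{\nu_0}e^{-k_0r}[1+O(1/r)],\qquad\phi'/\phi=-k_0+O(1/r),\qquad\phi_\infty>0 .\tag{5}$$

Both $A$ and $B$ equal $f=1-2M/r$ up to $O(r^\beta e^{-2k_0r})$. Throughout, $\beta$ denotes an unspecified fixed power.

### B. Polar perturbations

Write $\Phi=e^{-i\omega t}(\phi+\delta_1+i\delta_2)$ with $\delta_{1,2}$ real. In the Regge-Wheeler gauge,

$$(h_{tt},h_{tr},h_{rr},h_{\theta\theta},\delta_1,\delta_2)=(AH,\;iJ,\;H/B,\;r^2K,\;x,\;iy)\,Y_{lm}e^{-i\sigma t}+{\rm c.c.},$$

and $h_{\varphi\varphi}=h_{\theta\theta}\sin^2\theta$. Away from the particle, the $t\theta$, $r\theta$ and angular Ricci equations are

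$$N^{-1}(NBJ)'=-\sigma(H+K)-4\omega\phi y,\tag{6}$$

$$H'=K'-v'H+\sigma J/A+4\phi'x,\tag{7}$$

$$\mathcal DK+\Big(\frac{\sigma^2}A-\frac{L-2}{r^2}\Big)K=2\Big(\frac1{r^2}-V-\frac{Bv'}r\Big)H+\Big(\frac{8B\phi'}r-4U\phi\Big)x .\tag{8}$$

After using (6) and (7), the Klein-Gordon equation becomes

$$\mathcal Dx+\frac{(\omega^2+\sigma^2)x-2\omega\sigma y}A-\Big(\frac L{r^2}+U+2\phi^2\frac{dU}{d|\Phi|^2}+4B\phi'^2\Big)x=cH,\tag{9}$$

$$\mathcal Dy+\frac{(\omega^2+\sigma^2)y-2\omega\sigma x}A-\Big(\frac L{r^2}+U-4w\Big)y=dJ,\tag{10}$$

where

$$c=\Big(U-\frac{2\omega^2}A\Big)\phi-Bv'\phi',\qquad d=\frac{\omega B}A\Big[2\phi'+\Big(\frac2r-v'\Big)\phi\Big].$$

The $tr$ and $rr$ Einstein equations are constraints:

$$\sigma\Big[K'+\Big(\frac1r-\frac{v'}2\Big)K-\frac Hr+2\phi'x\Big]+\Big(\frac L{2r^2}-2w\Big)J=2\omega(\phi'y-\phi y'),\tag{11}$$

$$\begin{aligned}\Big(\frac{L-2B}{2r^2}-w+B\phi'^2\Big)H={}&\Big(\frac{L-2}{2r^2}-\frac{\sigma^2}A\Big)K-\frac{Bv'}2K'-\frac{\sigma B}{rA}J\\&+2B\phi'\Big(x'+\frac{2x}r\Big)+\frac{2\omega\phi}A(\omega x-\sigma y)-2U\phi x .\end{aligned}\tag{12}$$

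This is the polar system of Refs. [1,10], written so that it is real for real $\sigma$ and regular at $\sigma=0$. The scalar variables of Ref. [1] are $\phi_\pm=r(x\mp y)$.

Equations (6)–(10) form an eighth-order system. Given these equations, the angular Bianchi identity supplies the remaining Einstein equation, and the other two Bianchi identities propagate (11) and (12). The solution space is therefore six-dimensional.

**Near the center.** We solve the constraints for $H$ and $y'$ and use the variables $K$, $rK'$, $x$, $rx'$, $J/r$ and $4\omega\phi(0)y+2\sigma K$. The system is then Fuchsian. Its residue matrix is independent of $\sigma$ and has eigenvalues $l$ and $-l-1$, each threefold. The *regular* solutions thus form a three-dimensional space that depends analytically on $\sigma$, including at $\sigma=0$.

**At large distance.** We solve the constraints for $H$ and $J$. Up to sign, the determinant is $B\sigma^2/(Ar^2)+L(L-2)[1+o(1)]/(4r^4)$. It is nonzero for ${\rm Re}\,\sigma^2\ge0$ and $r\ge r_0$, with $r_0$ large.

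Let $\partial_*=f\partial_r$, with tortoise coordinate $r_*$. In vacuum the perturbations obey

$$\partial_*^2\Psi=(V_Z-\sigma^2)\Psi,\qquad\partial_*^2\phi_\pm=[V_\phi-(\omega\pm\sigma)^2]\phi_\pm,\tag{13}$$

where $V_Z=L/r^2+O(r^{-3})$ is the Zerilli potential and $V_\phi=f(\mu^2+L/r^2+2M/r^3)$. With $P=\partial_*\Psi$, the vacuum reconstruction formulas [1,11] give

$$\begin{aligned}K&=P+\Big[\frac L{2r}+O(r^{-2})\Big]\Psi,\qquad J=-\sigma\Big\{\frac{rP}f+[1+O(r^{-1})]\Psi\Big\},\\H&=[1+O(r^{-1})]P+\Big[\frac L{2r}-\frac{\sigma^2r}f+O(r^{-2})\Big]\Psi .\end{aligned}\tag{14}$$

The vacuum map $(\Psi,P)\mapsto(K,\partial_*K)$ has determinant $\sigma^2+L(L-2)[1+o(1)]/(4r^2)\ne0$. We use the same map to define $(\Psi,P)$ in the BS spacetime. The vector $\mathbf X=(\Psi,P,\phi_+,\partial_*\phi_+,\phi_-,\partial_*\phi_-)$ then satisfies

$$\partial_*\mathbf X=(\mathsf A_0+\mathsf A_1)\mathbf X .\tag{15}$$

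Here $\mathsf A_0$ is the block-diagonal vacuum system (13). The entries of $\mathsf A_1$ that couple gravity to a scalar are $O(r^\beta e^{-k_0r})$, and all the others are $O(r^\beta e^{-2k_0r})$. In particular,

$$\partial_*^2\phi_++[(\omega+\sigma)^2-V_\phi]\phi_+=fr\,(cH-dJ)+O(r^\beta e^{-2k_0r})|\mathbf X| .\tag{16}$$

## III. Properties of the background

We need three facts about ground states.

**The lapse increases.** Since $\rho\ge0$ and $\rho(0)>0$, we have $B<1$ for $r>0$. Hence $M>0$, and $v'>0$ at large $r$. Suppose that $r_1>0$ is the last zero of $v'$. By (4), $p$ decreases to zero on $(r_1,\infty)$, so $p(r_1)>0$. Equation (3) then gives $v'(r_1)>0$, a contradiction. Thus $v'>0$ for all $r>0$. It follows that $p(0)>0$ and $v''(0)>0$.

**The field decreases.** Suppose that $\phi'>0$ somewhere. Let $r_1\ge0$ be the preceding critical point, and let $r_2$ be the first larger radius with $\phi(r_2)=\phi(r_1)$. Integrating $(p-w)'$ with the help of (4) gives

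$$B\phi'^2\big|_{r_2}=-\int_{r_1}^{r_2}\Big[\frac{\omega^2v'}A\big(\phi^2-\phi(r_1)^2\big)+B\phi'^2\Big(v'+\frac4r\Big)\Big]dr<0,$$

which is impossible. So $\phi'\le0$.

At a zero of $\phi'$ with $r>0$ we would then have $\phi''=0$ and, by (3), $B\phi'''=\omega^2v'\phi/A>0$. This makes $\phi'$ positive nearby. Similarly, $\phi''(0)=0$ would make $\phi'$ positive near the center, because $v''(0)>0$. Hence $\phi'<0$ for $r>0$, and $\phi''(0)<0$.

**A density bound.** Put $q=rv'$ and $\mathcal G=1-r^2w-B(1-q/2)^2$. Equations (3) and (4) give

$$rB'=Bq-2r^2(w+B\phi'^2),\qquad r(Bq)'=r^2(4w-2V)-Bq-qr^2(w+B\phi'^2).$$

Substituting these into $\mathcal G'$, and eliminating $V$ with the second of Eqs. (3), we find

$$\Big(\frac{r^2\mathcal G}A\Big)'=\frac rA\Big[\frac{Bq}2(2-q)^2-\frac{2\omega^2r^3\phi\phi'}A\Big]\ge0 .$$

Therefore

$$\mathcal G\ge0,\qquad r^2w\le1 .\tag{17}$$

In Appendix A we use these facts to show that the star has no stationary polar mode with $l\ge2$.

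## IV. Circular geodesics and the threshold orbit

A circular geodesic has $\Omega^2=A'/(2r)>0$ and $\dot t=(A-r^2\Omega^2)^{-1/2}$. It is timelike when $rv'<2$. It sources the polar multipoles with $l+m$ even, at frequency $\sigma=m\Omega$.

Let $r_{\rm th}$ be the largest root of $m\Omega(r)=\sigma_{\rm th}$. We call $m\ge1$ *admissible* if this root exists, the orbit there is timelike, and $\Omega'(r_{\rm th})\ne0$. In that case $0<m\Omega<\sigma_{\rm th}$ for all $r>r_{\rm th}$, and the orbital radius $r_p(\sigma)$ is analytic near $\sigma_{\rm th}$.

The metric approaches Schwarzschild exponentially fast. Hence, for every BS, all sufficiently large $m$ are admissible, with $r_{\rm th}\simeq(Mm^2/\sigma_{\rm th}^2)^{1/3}$, and the orbits near $r_{\rm th}$ are stable. Low values of $m$ occur too: for the maximum-mass mini BS, Ref. [1] finds $r_{\rm th}\approx7.36M$ for $m=2$.

## V. Free polar oscillations

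### A. Boundary conditions at infinity

Let $k_\pm=\sqrt{\mu^2-(\omega\pm\sigma)^2}$. On the interval $0<\sigma<\mu+\omega$ we have ${\rm Re}\,k_+<k_0$ and $k_->0$. The first inequality is essential: even a *growing* $\phi_+$ gives a decaying source for the metric.

Fix $\sigma_0$ in this interval. Put $\kappa={\rm Re}\,k_+(\sigma_0)$ and choose $0<4\epsilon<\min(k_0-\kappa,\,k_-)$. We call a solution *tempered* if its $\Psi$, $\phi_+$ and $\phi_-$ blocks are $O(e^{\epsilon r})$, $O(e^{(\kappa+\epsilon)r})$ and $O(e^{\epsilon r})$, respectively.

Tempered solutions are the solutions of

$$\mathbf X=\mathbf X_{\rm vac}+\mathsf G\,\mathsf A_1\mathbf X .\tag{18}$$

The vacuum term consists of an arbitrary Zerilli solution $\Psi^\infty$, an arbitrary solution $\chi$ of the vacuum $\phi_+$ equation, and a multiple of the decaying $\phi_-$ solution. In the first two blocks, $\mathsf G$ is the vacuum propagator integrated from infinity. In the third, it is the Green function that vanishes at $r_0$ and decays at infinity.

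For complex $\sigma$ near $\sigma_0$, the first two propagators are bounded by $Ce^{\epsilon|r-r'|}$ and $Ce^{(\kappa+\epsilon)|r-r'|}$. Every integrand extending to infinity is then $O(r'^\beta e^{(\kappa+2\epsilon-k_0)r'})$. In the sup norm with the weights above, the norm of $\mathsf G\mathsf A_1$ tends to zero as $r_0\to\infty$. The Neumann series therefore converges, and it gives

$$\Psi-\Psi^\infty=O(r^\beta e^{(\kappa+\epsilon-k_0)r}),\qquad\phi_+-\chi=O(r^\beta e^{(\epsilon-k_0)r}),$$

with $\phi_-$ decaying exponentially. The tempered solutions thus form a five-dimensional space. If $\Psi^\infty$ and $\chi$ are specified by Cauchy data at a fixed radius, they depend analytically on $\sigma$, *including at* $\sigma_{\rm th}$.

We call $\sigma$ *exceptional* if some nonzero regular tempered solution has $\chi=0$. This says that two analytic families of three-dimensional subspaces of a six-dimensional space intersect. It is therefore locally the vanishing of an analytic determinant. Either every frequency in $(0,\mu+\omega)$ is exceptional, or the exceptional ones are isolated.

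At a nonexceptional frequency, the two subspaces are complementary. Each $\chi$ then determines a unique regular tempered solution $\mathbf X[\chi]$, which is real when $\chi$ is real. By Cramer's rule, the linear map $\chi\mapsto\mathbf X[\chi]$ is meromorphic in $\sigma$.

The linearized equations derive from an action. Green's identity thus gives a radius-independent antisymmetric form $\langle\mathbf X_1,\mathbf X_2\rangle$, the symplectic current [12]. It vanishes on pairs of regular solutions. In vacuum it is a sum of multiples of the Wronskians $W(a,b)=a\,\partial_*b-b\,\partial_*a$ of the three blocks.

We normalize it so that $\sigma\langle\bar{\mathbf X},\mathbf X\rangle/(8\pi i)$ is the outward flux of $E-\omega Q$, where $Q$ is the Noether charge. The gravitational flux of the pair $\pm m$ is $L(L-2)\sigma^2|\Psi|^2/(32\pi)$ [13]. Letting $r\to\infty$ and using the bounds above, we obtain for tempered solutions

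$$\langle\mathbf X_1,\mathbf X_2\rangle=c_l\,W(\Psi_1^\infty,\Psi_2^\infty)+W(\chi_1,\chi_2),\qquad c_l=\frac{L(L-2)}8 .\tag{19}$$

### B. The low-frequency limit

Consider a real, nonzero, regular tempered solution for which $\chi$ is zero or decays at infinity. One exists at each $0<\sigma<\sigma_{\rm th}$, since we impose two conditions on a three-dimensional space. We now prove that, for all sufficiently small $\sigma>0$, every such solution satisfies

$$\text{(a)}\quad\chi\ne0,\qquad\qquad\text{(b)}\quad AH+r^2\Omega^2K\ne0\ \text{ at the radius where } m\Omega=\sigma .\tag{20}$$

Here the radius is the large one, $r_p\simeq(Mm^2/\sigma^2)^{1/3}$. It suffices to show that any sequence of such solutions with $\sigma\to0$ has a subsequence along which (20) holds.

**Step 1: the static limit.** Normalize $|\mathbf X(r_0)|=1$. For small $\sigma$, both $k_\pm$ exceed $3k_0/4$. We repeat (18) with the decaying Green function and the weight $e^{-k_0r/2}$ in both scalar blocks. The contraction is now uniform down to $\sigma=0$, with a fixed $r_0$, and gives

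$$|\phi_\pm|+|\partial_*\phi_\pm|\le Ce^{-k_0r/2},\qquad|\Psi-\Psi^\infty|+|P-\partial_*\Psi^\infty|\le Ce^{-k_0r}.\tag{21}$$

A subsequence converges to a nonzero regular solution with $\sigma=0$ that obeys the same bounds. Its Zerilli function is a combination of solutions behaving as $r^{l+1}$ and $r^{-l}$. Let $a_0$ be the coefficient of the first. If $a_0$ were zero, the limit would be a stationary mode, which Appendix A excludes. Hence $a_0\ne0$.

**Step 2: the far zone.** Put $\psi=\Psi^\infty/r_*^{l+1}$ and $\delta V=V_Z-L/r_*^2=O(r^{-3}\ln r)$. The Zerilli equation becomes

$$\psi=C_1+\frac{C_2}{r_*^{2l+1}}+\frac1{2l+1}\int_{r_*(r_0)}^{r_*}s\Big[1-\Big(\frac s{r_*}\Big)^{2l+1}\Big](\delta V-\sigma^2)\,\psi\,ds,$$

where $C_1$ and $C_2$ converge along the subsequence. By Gronwall's inequality, $\psi$ and $r\partial_*\psi$ are uniformly bounded whenever $z=\sigma r$ is bounded.

If $r\to\infty$ with $z\to0$, this equation gives $\psi\to a_0$ and $r\partial_*\psi\to0$. The radius $r_p$ lies in this regime. By (14) and (21),

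$$AH+r^2\Omega^2K=a_0\,(l+1+L/2)\,r_p^{\,l}\,[1+o(1)],$$

which proves (b).

At fixed $z$, the limit of the integral equation is solved by a spherical Bessel function:

$$\sigma^{l+1}\Psi^\infty\to a_1\,\hat\jmath(z),\qquad\hat\jmath=zj_l(z),\qquad a_1=(2l+1)!!\,a_0,$$

and the derivatives converge too. For $z\ge1$, the energy $e=(\partial_*\Psi^\infty)^2+\sigma^2(\Psi^\infty)^2$ obeys $|\partial_*e|\le V_Ze/\sigma$. The integral of $V_Z/\sigma$ over this range is uniformly bounded. Equation (14) therefore gives $\sigma^l(|H|+|J|)\le C(1+z)$ for all $r\ge r_0$, and

$$\sigma^lH\to a_1\Big[\hat\jmath'+\Big(\frac L{2z}-z\Big)\hat\jmath\Big],\qquad\sigma^lJ\to-a_1(z\hat\jmath)' .\tag{22}$$

**Step 3: the overlap integral.** Let $\chi_g=r^{-\nu}e^{k_+r}[1+O(1/r)]$ be a growing vacuum solution, with the error uniform for small $\sigma$. Integrating (16) against it gives

$$W(\chi_g,\chi)=\int_{r_0}^\infty r\chi_g\,(cH-dJ)\,dr+O(1).$$

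By (5),

$$r\chi_g\,(c,\,d)=\phi_\infty\,r^{\nu_0-\nu}e^{-(k_0-k_+)r}\big[(k_0^2-\omega^2,\;-2\omega k_0)+O(1/r)\big].$$

Now $\nu_0-\nu=O(\sigma)$, and $k_0-k_+=b\sigma+O(\sigma^2)$ with $b=\omega/k_0$. The exponential tail of the star almost cancels the growth of $\chi_g$, so the integral is dominated by $r\sim1/\sigma$. Dominated convergence and (22) give

$$\sigma^{l+1}W(\chi_g,\chi)\to a_1\phi_\infty k_0^2\,I,$$

$$I=\int_0^\infty e^{-bz}\Big\{(1-b^2)\Big[\hat\jmath'+\Big(\frac L{2z}-z\Big)\hat\jmath\Big]-2b\,(z\hat\jmath)'\Big\}dz .$$

Let $G(b)=\int_0^\infty e^{-bz}j_l(z)\,dz$. Bessel's equation gives $[(1+b^2)G']'=LG$. The transforms of $\hat\jmath'$, $\hat\jmath/z$, $z\hat\jmath$ and $(z\hat\jmath)'$ are $-bG'$, $G$, $G''$ and $bG''$, respectively. Hence $I=(1+b^2)(bG'-LG/2)$, and

$$\sigma^{l+1}W(\chi_g,\chi)\to a_1\phi_\infty\mu^2\Big[bG'(b)-\frac L2G(b)\Big].\tag{23}$$

Since $G=O(b^{-l-1})$ at large $b$, its differential equation yields

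$$(1+b^2)GG'=-\int_b^\infty\big[(1+s^2)G'^2+LG^2\big]ds<0 .$$

Thus $G$ and $G'$ have opposite signs, and the bracket in (23) never vanishes. This proves (a).

The bracket is a multiple of the Legendre function $Q_l^2(ib)$. It can be read as a multipole of Weinberg's soft-graviton factor [14], evaluated at the imaginary velocity of the bosons in the tail of the star.

By (a), small frequencies are not exceptional. Consequently, **the exceptional frequencies of any ground-state BS are isolated.** In particular, there are none in a punctured neighborhood of $\sigma_{\rm th}$.

### C. Scalar waves near the threshold

It remains to identify the physical $\chi$. Write $k=k_+$. The function $g=\sqrt f\,\chi$ satisfies

$$g''=\Big[k^2-\frac{2k\nu}r+O(r^{-2})\Big]g,$$

where $k\nu\to M\mu^2>0$ at threshold. The bracket is holomorphic for $|r|>2M$, polynomial in $\sigma$, and real for real arguments.

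On a ray $r=se^{i\vartheta}$ the equation takes the form $\partial_s^2g=\mathcal Qg$. We choose $\vartheta=\pi$ when $\sigma$ lies in the sector $\Sigma$ defined by $|\arg(\sigma_{\rm th}-\sigma)|\le\pi/4$. We choose $\vartheta=2\pi/3$ for real $\sigma\ge\sigma_{\rm th}$. In both cases, ${\rm Re}\,\mathcal Q\ge M\mu^2/(2s)$ for $s\ge s_0$ and $\sigma$ near $\sigma_{\rm th}$.

Since $\partial_s^2|g|\ge({\rm Re}\,\mathcal Q)|g|$, the decaying solution can be normalized to $g(s_0)=1$. By comparison, it obeys $|g|\le Ce^{-\gamma\sqrt s}$ with $\gamma>0$, uniformly in $\sigma$. Green's identity then gives

$$\partial_sg_\sigma(s_0)-\partial_sg_{\sigma_{\rm th}}(s_0)=-\int_{s_0}^\infty(\mathcal Q_\sigma-\mathcal Q_{\sigma_{\rm th}})\,g_\sigma\,g_{\sigma_{\rm th}}\,ds=O(\sigma-\sigma_{\rm th}).$$

Continue this solution to positive $r$ through the upper half-plane, and call the result $g^+$. In $\Sigma$, define $g^-$ by continuing from the negative axis through the lower half-plane. Above threshold, define $g^-=\overline{g^+}$; there $g^+$ is the outgoing wave.

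At threshold, both rays select the solution $g^+\propto r^{1/4}e^{i\sqrt{8M\mu^2r}}$, so $g^+$ and $g^-$ are independent. We rescale them by a common factor, and match the phase above threshold to that below. This gives solutions $\chi^\pm$ with

$$W(\chi^-,\chi^+)=2i,\qquad\chi^\pm(\sigma)=\chi^\pm(\sigma_{\rm th})+O(\sigma-\sigma_{\rm th})\tag{24}$$

at fixed $r$. They are analytic inside $\Sigma$ and complex conjugate for real $\sigma$.

For $k\ne0$ in $\Sigma$, the solution that decays on the negative axis keeps its asymptotic form $Ce^{kr}(-r)^{-\nu}$ throughout $|\arg(-kr)|<3\pi/2$ (Ref. [15], Ch. 7). On the positive axis, therefore, $g^\pm\sim Ce^{\pm i\pi\nu}r^{-\nu}e^{kr}$. The growing parts cancel in

$$\chi_d=e^{-i\pi\nu}\chi^+-e^{i\pi\nu}\chi^- ,\tag{25}$$

which is thus exactly the solution that decays at infinity. All of the rapid dependence on frequency is contained in the factors $e^{\pm i\pi\nu}$.

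### D. Results for the quasinormal modes

Let $\Psi^\pm\sim(c_l\sigma)^{-1/2}e^{\pm i\sigma r_*}$. Let $\alpha[\chi]$ be the coefficient of the incoming wave $\Psi^-$ in $\mathbf X[\chi]$, and put $\alpha_\pm=\alpha[\chi^\pm]$. For real $\sigma$, the Zerilli part of $\mathbf X[\chi^+]$ is $\alpha_+\Psi^-+\bar\alpha_-\Psi^+$. Since $\langle\mathbf X[\chi^-],\mathbf X[\chi^+]\rangle=0$, Eqs. (19) and (24) give $|\alpha_+|^2=1+|\alpha_-|^2$. We define

$$\zeta=\frac{\alpha_-}{\alpha_+},\qquad\tau=1-|\zeta|^2=\frac1{|\alpha_+|^2}>0 .\tag{26}$$

Above threshold, $\mathbf X[\chi^+]/\alpha_+$ describes an incident gravitational wave of unit flux, and $\tau$ is its probability of conversion into a scalar wave.

The covector $\alpha[\cdot]$ is meromorphic at $\sigma_{\rm th}$. After removing its leading power of $\sigma-\sigma_{\rm th}$, it has a nonzero limit. This limit cannot annihilate $\chi^+$: since $|\alpha_-|<|\alpha_+|$, it would then annihilate $\chi^-$ as well. Hence $\zeta=\zeta_{\rm th}+O(\sigma-\sigma_{\rm th})$ in $\Sigma$.

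Inverting (1) gives

$$\sigma_{\rm th}-\sigma=\frac{M^2\mu^3}{2\nu^2}\,[1+O(\nu^{-2})].\tag{27}$$

Thus $\zeta=\zeta_{\rm th}+O(\nu^{-2})$. Cauchy's estimate gives $d\zeta/d\nu=O(\nu^{-3})$ near the real axis.

A quasinormal mode (QNM) with bound scalar perturbations has $\alpha[\chi_d]=0$, that is, $\zeta e^{2\pi i\nu}=1$. Suppose that $\zeta_{\rm th}\ne0$, so that conversion at threshold is not total. The map $\nu\mapsto n+i\ln\zeta/(2\pi)$ is then a contraction for each large integer $n$. Its fixed point gives

$$\sigma_n=\sigma_{\rm th}-\frac{M^2\mu^3}{2(n+\delta)^2}+O(n^{-4}),\qquad\delta=\frac{i\ln\zeta_{\rm th}}{2\pi}.$$

Let $\tau_n$ be the value of $\tau$ at the real frequency where $\nu=n-\arg\zeta/(2\pi)$. Expanding about that point, we obtain

$$\mathrm{Im}\,\sigma_n=\frac{M^2\mu^3}{4\pi n^3}\ln(1-\tau_n)\,[1+O(n^{-1})]<0 .\tag{28}$$

These formulas can be compared with published values by direct substitution. For the maximum-mass mini BS, with $M\mu=0.633$ and $\omega=0.853087\mu$, Ref. [1] lists the $l=2$ frequencies ${\rm Re}\,\sigma/\mu=0.1195$, $0.1316$ and $0.1404$. Equation (1) turns them into $\nu\approx2.43$, $3.41$ and $5.41$. The fractional part is already nearly constant. The gap suggests a further mode at $\nu\approx4.41$, or $\sigma\approx0.137\mu$, which is not in that list. This comparison plays no role in the proof.

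## VI. Flux from a point particle

### A. Reciprocity

Let $\mathbf X_p$ be the perturbation sourced by the particle. It is regular inside the orbit and tempered outside. Its Zerilli part is $Z\Psi^+$. Its scalar part is a multiple of $\chi_d$ below threshold and of $\chi^+$ above. At a real nonexceptional frequency, (26) shows that no homogeneous solution meets these conditions, so $\mathbf X_p$ exists and is unique.

The particle enters the linearized action through $\frac12\int T^{ab}h_{ab}$. For any regular homogeneous solution $\mathbf X$, Green's identity gives

$$\langle\mathbf X,\mathbf X_p\rangle_{r>r_p}=-4\pi\mu_p\,\dot t\;Y_{lm}(\tfrac\pi2,0)\,\big[AH+r^2\Omega^2K\big]_{r_p},\tag{29}$$

where $H$ and $K$ belong to $\mathbf X$. We therefore define

$$\Lambda[\chi]=\sqrt{\pi\sigma}\,\mu_p\,\dot t\;Y_{lm}(\tfrac\pi2,0)\,\big[AH+r^2\Omega^2K\big]_{r_p},$$

evaluated on $\mathbf X[\chi]$, and put $\Lambda_\pm=\Lambda[\chi^\pm]$.

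Below threshold, choose $\mathbf X=\mathbf X[\chi_d]$. By (19), the left side of (29) equals $2iZ\alpha[\chi_d]$. The flux of the pair $\pm m$ is $\sigma|Z|^2/(4\pi)$. Using (25), we find

$$\dot E_{lm}=\left|\frac{\Lambda[\chi_d]}{\alpha[\chi_d]}\right|^2=\left|\frac{\Lambda_+-\Lambda_-e^{2\pi i\nu}}{\alpha_+-\alpha_-e^{2\pi i\nu}}\right|^2 .\tag{30}$$

As a check on the normalization, take $l=m=2$ in flat space. The wave with $\alpha=1$ is $\Psi=2(3\sigma)^{-1/2}\hat\jmath$ up to a phase, and (30) gives the quadrupole flux $\frac{32}5\mu_p^2r_p^4\Omega^6$.

### B. Inspiral resonances

Let $m\le l$ be admissible, with $l+m$ even, so that $Y_{lm}(\pi/2,0)\ne0$. Consider the real covector

$$\chi\mapsto\big[AH+r^2\Omega^2K\big](r),\qquad\text{evaluated on }\mathbf X[\chi]\text{ at }\sigma=m\Omega(r).$$

It is meromorphic in $r$ on an interval containing $[r_{\rm th},\infty)$. By (20b), it is nonzero at large $r$. Near threshold, therefore, $\Lambda[\cdot]$ is an integer power of $\sigma-\sigma_{\rm th}$ times an analytic real covector that does not vanish.

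The real and imaginary parts of $\chi^+$ form a basis. It follows that $\Lambda_+\ne0$ for real $\sigma\ne\sigma_{\rm th}$ near threshold. We set

$$F=|\Lambda_+/\alpha_+|^2,\qquad\eta=\Lambda_-/\Lambda_+ .$$

Then $F>0$, and $|\eta|=1$ for real $\sigma$. As for $\zeta$, we have $\eta=\eta_{\rm th}+O(\nu^{-2})$ and $d\eta/d\nu=O(\nu^{-3})$. With (26), Eq. (30) becomes Eq. (2), including its strict inequalities.

The flux vanishes exactly when $\nu+\arg\eta/(2\pi)$ is an integer. This function increases monotonically to infinity, so there is one zero for each large integer $n$.

Now fix $\eta$ and $\zeta$. The map $t\mapsto(1-\eta t)/(1-\zeta t)$ sends the unit circle onto a circle through the origin, of radius $|\eta-\zeta|/\tau$. Hence

$$\dot E_{lm}\le F_{\max}(\sigma)\equiv\frac{4F|\eta-\zeta|^2}{\tau^2},\tag{31}$$

and $F_{\max}>0$ because $|\zeta|<|\eta|$. Equality holds at a single value of $\eta t$, which depends continuously on $\sigma$ and is never 1. Between consecutive zeros, $\eta e^{2\pi i\nu}$ travels once around the unit circle from 1 to 1, so it must meet that value.

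Finally, the contraction argument of Sec. V D shows that the zeros of the numerator of (2) in any strip $|{\rm Im}\,\nu|\le C$, with ${\rm Re}\,\nu$ large, are the real ones just found. They cannot cancel the nonreal poles (28). We have proved the following.

**Theorem.** *Consider any ground-state BS with a potential as in Sec. II. Let $l\ge2$, and let $m\le l$ be admissible with $l+m$ even. Then Eq. (2) holds on an interval $\sigma_1<\sigma<\sigma_{\rm th}$, and:*

1. *The zeros of $\dot E_{lm}$ in this interval form an infinite sequence*
$$m\Omega_n=\mu-\omega-\frac{M^2\mu^3}{2(n+\delta_0)^2}+O(n^{-4}),\qquad\delta_0=-\frac{\arg\eta_{\rm th}}{2\pi}.$$
2. *Between any two consecutive zeros, the flux reaches the strictly positive envelope (31).*
3. *If $\zeta_{\rm th}\ne0$, every QNM $\sigma_n$ with large $n$ is a pole of the emitted amplitude, and is thus excited by the orbit.*

*For every such star, all sufficiently large $m$ are admissible, and their resonances lie on stable circular orbits.*

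### C. Crossing the threshold

Above threshold, choosing $\mathbf X=\mathbf X[\chi^+]$ in (29) shows that the gravitational flux is $F$.

The solution $\mathbf X[\chi^-]-\zeta\mathbf X[\chi^+]$ has a unit incoming scalar wave and no incoming gravitational wave. Inserting it in (29) gives the scalar power

$$F_s=|\Lambda_--\zeta\Lambda_+|^2=\frac{F|\eta-\zeta|^2}\tau .\tag{32}$$

This is the flux of $E-\omega Q$, the combination used in Ref. [3] for the orbital energy loss.

We call the threshold *nondegenerate* if $\sigma_{\rm th}$ is not exceptional and $\Lambda_+(\sigma_{\rm th})\ne0$. By (24), the functions $F$, $F_s$, $\tau$, $\eta$ and $\zeta$ are then continuous across it, and the first three are positive. Comparing (31) with (32), the peak heights obey

$$\dot E_{lm}^{\rm peak}\to\frac{4F_s}\tau\bigg|_{\sigma_{\rm th}} .\tag{33}$$

By (28), the quality factors grow as $n^3$ when $\tau<1$, while the peak heights stay finite.

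For the mean flux, expand

$$\frac{1-\eta t}{1-\zeta t}=1+(\zeta-\eta)\sum_{j\ge1}\zeta^{j-1}t^j .$$

By Parseval's identity, the mean of its squared modulus on the unit circle is $1+|\eta-\zeta|^2/\tau$. On the band $n\le\nu\le n+1$, the weight $d\sigma/d\nu$ is constant up to a relative error $O(1/n)$. The frequency average over this band is therefore

$$\overline{\dot E_{lm}}=(F+F_s)\big|_{\sigma_{\rm th}}+O(1/n).\tag{34}$$

The averaged total power is continuous at threshold. The averaged *gravitational* power drops there by exactly the amount that appears in scalar waves.

## VII. Conclusions and outlook

We have shown that inspiral resonances are a property of all ground-state boson stars with nonnegative analytic potentials. This establishes the proposal of Ref. [1], including for solitonic stars, where the coupled problem was not solved there. The argument works because the couplings are meromorphic in frequency and, at low frequency, are fixed by the exponential tail of the star and a static tidal amplitude that cannot vanish.

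For a nondegenerate threshold, the high part of each resonance series is described by four real numbers: $F$, the phase of $\eta$, and the complex number $\zeta$, all evaluated at threshold. They can be obtained from a smooth scattering problem, without resolving any narrow peak.

The result has three limitations. First, we have not computed these numbers for any model, nor shown that every threshold is nondegenerate. Equations (33) and (34) need that assumption, while the theorem does not. Second, the theorem gives no lower bound on the strength of a resonance that would establish its detectability. Third, as in Ref. [1], the flux is that of a fixed orbit. A real inspiral resolves only those resonances that it crosses slowly compared with their damping time [8,16].

Including the backreaction on the orbit is the natural next step. Eccentric orbits are another, since they replace the functional $\Lambda$ but leave the analysis of Sec. V unchanged.

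## Appendix A: Absence of stationary polar modes

We show that a regular solution with $\sigma=0$ and $l\ge2$ vanishes if it obeys (21) with $\Psi^\infty=O(r^{-l})$. By (14) and (7), such a solution has $H,K=O(r^{-l-1})$ and $H'=O(r^{-l-2})$. At $\sigma=0$ the variables split into two groups.

**The pair $(J,y)$.** Equation (11) reads $(L-4r^2w)J=-4\omega r^2\phi^2(y/\phi)'$. Combining it with (6) gives

$$\Big(\frac{NBJy}\phi\Big)'=-4\omega Ny^2-\frac{NB\,(L-4r^2w)}{4\omega r^2\phi^2}J^2 .$$

By (17), $L-4r^2w\ge2$, so both terms on the right are nonpositive. The quantity being differentiated vanishes at the center. It also vanishes at infinity, because $J/\phi=O(r^2)(|y|+|y'|)$. Hence $J=y=0$.

**The triple $(H,K,x)$.** These are the static tidal perturbations of Refs. [17]. Linearizing the $tt$ Ricci equation $\Box\ln(-g_{tt})=2(2w-V)$ gives

$$\mathcal DH-\Big(\frac L{r^2}+Bv'^2-8w+2V\Big)H=4cx .\tag{A1}$$

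Equations (9) and (A1) form a closed system. For $L=2$ they have the solution $(H,x)=(-v',\phi')/N$, which is generated by the $l=1$ coordinate change with radial part $Y_{1m}\partial_r/N$.

Using the translation mode to control higher multipoles is familiar from the Newtonian problem [18]. Here the coupling $c$ need not have a fixed sign, and we use (17) in its place.

By Sec. III we may write $H=-v'\xi_1/N$ and $x=\phi'\xi_2/N$. With $\Delta=\xi_1-\xi_2$, the equations become

$$\Big(\frac{r^2Bv'^2}N\xi_1'\Big)'=\frac{(L-2)v'^2\xi_1+4r^2cv'\phi'\Delta}N,$$

$$\Big(\frac{4r^2B\phi'^2}N\xi_2'\Big)'=\frac{4(L-2)\phi'^2\xi_2-4r^2cv'\phi'\Delta}N .$$

The background equations give $(r^2\phi'/N)'=r^2(c+\omega^2\phi/A)/(NB)$ and $(NBr^2v')'=2Nr^2(2w-V)$. From these,

$$\Big(-\frac{2r^2Bv'\phi'^2}N\Big)'=\frac{r^2}N\Big[\phi'^2\Big(\frac{4\mathcal G}{r^2}+Bv'^2+4B\phi'^2\Big)-4v'\phi'\Big(c+\frac{\omega^2\phi}A\Big)\Big].$$

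Multiply the last three displayed equations by $\xi_1$, $\xi_2$ and $\Delta^2$, respectively, and add them. The terms containing $c$ cancel. Completing the squares, we obtain

$$\begin{aligned}&\frac d{dr}\Big\{\frac{r^2B}N\big[v'^2\xi_1\xi_1'+4\phi'^2\xi_2\xi_2'-2v'\phi'^2\Delta^2\big]\Big\}\\&\quad=\frac{r^2}N\Big\{B(v'\xi_1'-2\phi'^2\Delta)^2+B\phi'^2(2\xi_2'+v'\Delta)^2\\&\qquad\qquad+4\Big(\frac{\mathcal G\phi'^2}{r^2}-\frac{\omega^2v'\phi\phi'}A\Big)\Delta^2+\frac{L-2}{r^2}\big(v'^2\xi_1^2+4\phi'^2\xi_2^2\big)\Big\}.\end{aligned}\tag{A2}$$

By Sec. III, every term on the right is nonnegative.

At the center $\xi_{1,2}=O(r^{l-1})$, so the expression in braces on the left vanishes there. At infinity its first term is $O(r^{-2l-1})$. Its other two terms decay exponentially, since $\phi''/\phi'$ is bounded and $\phi'\Delta=-N(x+\phi'H/v')$.

Integrating (A2) and using $L>2$ gives $H=x=0$. Equation (7) then gives $K'=0$, and so $K=0$.
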